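\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Qc}{Q_{\mathrm{cmp}}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\disc}{disc}

\title{Searching with Prefix-Bounded Lies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the R\'enyi--Ulam game in which one of $n$ candidates must be
identified by yes/no questions and, for every $t$, at most $rt$ of the
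first $t$ answers are lies. It has been known since the early 1990s that
$O(\log n)$ questions suffice for every fixed $r<1/2$. We determine the
leading constant: the optimal number of questions is $(c(r)+o(1))\log n$,
where $c(r)$ is given by an explicit finite recursion and a one-variable
maximization. Equivalently, we find the zero-error feedback capacity of
the binary channel with prefix-bounded errors. It equals the Shannon
capacity of the binary symmetric channel exactly when
$r\le r_0\approx0.3053$, where $32r_0^2(1-r_0)^3=1$. As $\eps=1-2r$ tends
to zero, $c(r)\sim1/(4\sqrt e\,\eps^3)$, whereas independent errors cost
only order $\eps^{-2}$.

We also determine the cost of binary search in this model up to absolute
constants. For all $n\ge5$ and all $r$, it takes
$\Theta(\eps^{-3}\log(1+\eps^2n))$ comparisons. This improves the previous
upper bound $O(\eps^{-4}\log n)$ and the volume lower bound
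$\Omega(\eps^{-2}\log n)$ for large $n$. The lower bounds come from a
liar who first saves lies on many candidates and then transfers the
savings to two of them. The matching constant comes from a potential
whose subgradients can always be partitioned into two nearly equal parts.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
How many questions does it take to find a number when the answers are
mostly true at every stage of the search? If each answer is wrong
independently with probability $r$, Shannon's capacity gives the answer.
If the errors are chosen by an adversary whose running error rate may
never exceed $r$, the number can be found with certainty, but the
adversary has a new resource. Lies that it does not tell early can be
told later. This paper computes what that resource is worth.

\paragraph{The error model.}
A Responder holds a target $x\in\{1,\ldots,n\}$. A Questioner asks yes/no
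questions, each chosen after the previous answer. Both know a rate
$0<r<1/2$, and the answers obey the \emph{prefix bound}
\[
 \#\{\text{lies among the first $t$ answers}\}\le rt
 \qquad\text{for every }t.
\]
Let $Q(n,r)$ be the least number of questions with which a deterministic
Questioner can always identify $x$. Let $\Qc(n,r)\ge Q(n,r)$ be the same
quantity when only comparisons ``is $x\le m$?'' are allowed. Logarithms
are natural, and throughout
\[
 \eps=1-2r,\qquad D(r)=\log2+r\log r+(1-r)\log(1-r).
\]
Thus $D(r)$ is the capacity of the binary symmetric channel in nats, and
$D(r)\sim\eps^2/2$ as $\eps\to0$.

\paragraph{Why this model.}
If the fraction of lies is bounded only at the end of a game of fixed
length, search in a large set is impossible for $r>1/3$
\cite{berlekamp,spencer-winkler}. The prefix bound moves this threshold to
$1/2$ \cite{pelc87}, so the model can be compared with independent noise
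at every rate. It is also a coding problem. A sender with noiseless
feedback can transmit the answers to the Questioner's questions, and every
feedback code has this form. Hence $\lim(\log n)/Q(n,r)$ is the zero-error
feedback capacity of the binary channel whose errors obey the prefix
bound.

\paragraph{Two questions.}
Aslam and Dhagat \cite{aslam-dhagat} and Spencer and Winkler
\cite{spencer-winkler} proved $Q(n,r)=O_r(\log n)$ for every $r<1/2$.
Counting lie patterns gives the \emph{volume bound}
$Q(n,r)\ge(1-o(1))(\log n)/D(r)$. The first question is the true leading
constant.

For comparisons, Borgstrom and Kosaraju \cite{borgstrom-kosaraju} proved
$\Qc(n,r)=O_r(\log n)$. The best dependence on $r$ known to us is
$O(\eps^{-4}\log n)$, due to Dereniowski, Tiegel, Uzna\'nski, and
Wolleb-Graf \cite{dtuw}. Under independent errors, order
$\eps^{-2}\log n$ comparisons suffice \cite{feige,dtuw}. The second
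question is the true exponent of $\eps$. To our knowledge both questions
were open, and we answer both.

\paragraph{Approach.}
Give each candidate a \emph{slack}: the number of lies the Responder would
still have in reserve if that candidate were the target. A candidate is
eliminated when its slack becomes negative. An optimal Responder plays in
two stages. He first lies at some rate $\rho\le r$, so that every
candidate he is protecting accumulates slack at rate $r-\rho$. When only a
bounded number of them remain, he spends their slack in an endgame. If one
unit of common slack buys $v$ further questions, the game lasts about
\[
 \frac{1+(r-\rho)v}{D(\rho)}\,\log n
\]
questions. Our work is to find $v$ and to show that no other way of
playing lasts longer.

\paragraph{What is technically new.}
Volume counting followed by an endgame goes back to Berlekamp
\cite{berlekamp}, whose endgame involves three candidates. Ours involves
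about $1/\eps$ candidates, and it requires four new steps. The first is a
Responder strategy that passes the slack of discarded candidates on to the
survivors (Lemma~\ref{lem:majority}). The second is a partition lemma for
the subgradients of a weighted sum of order statistics, which shows that
this strategy is optimal (Lemma~\ref{lem:split}). The third is a smoothing
that joins this endgame potential to the exponential weight of the other
candidates with no loss in the leading constant
(Proposition~\ref{prop:upper}). The fourth is a comparison strategy whose
cost is linear in the total slack (Lemma~\ref{lem:lazy}).

\paragraph{The exact capacity.}
We prove that $Q(n,r)=(c(r)+o(1))\log n$ for every $0<r<1/2$, with an
explicit $c(r)$ (Theorem~\ref{thm:capacity}). For $r\le r_0\approx0.3053$
the constant is $1/D(r)$. In this range, certain identification against an
adversary is asymptotically as cheap as probable identification under
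independent noise. For every $r>r_0$ it is strictly more expensive, and
$c(r)\sim1/(4\sqrt e\,\eps^3)$ as $r\to1/2$
(Corollary~\ref{cor:threshold}).

\paragraph{A tight bound for binary search.}
With absolute implied constants, and for all $n\ge5$ and $0<r<1/2$,
\[
 Q(n,r)\asymp\Qc(n,r)\asymp\eps^{-3}\log(1+\eps^2n)
\]
(Theorem~\ref{thm:uniform}). The exponent is therefore three, and
restricting the Questioner to comparisons costs at most a constant factor.
An arbitrary positive integer $x$ can be found with
$O(\eps^{-3}\log(x+1))$ comparisons (Corollary~\ref{cor:unbounded}), which
again improves the $\eps^{-4}$ of \cite{dtuw}.

\paragraph{Related work.}
Pelc \cite{pelc-survey} surveys searching with lies. The capacity under a
bound on the total number of errors is due to Berlekamp \cite{berlekamp}
and Zigangirov \cite{zigangirov}. Majority answers on a shrinking odd set
of candidates appear in the list-decoding bounds of Gupta and Zhang
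\cite{gupta-zhang}. Weights obtained from random answers are standard
\cite{rivest,spencer}, and our use of a nonsmooth potential follows a
method from control theory \cite{clss}.

\paragraph{Organization.}
Section~\ref{sec:model} sets up positions and the first stage of the
Responder's strategy. Section~\ref{sec:endgame} solves the endgame,
Section~\ref{sec:capacity} derives the capacity, and
Section~\ref{sec:comparisons} treats comparisons.
Section~\ref{sec:conclusion} lists what remains open.
Appendix~\ref{app:related} compares earlier work more closely, and
Appendices~\ref{app:bank}--\ref{app:comparisons} contain the proofs.

\section{Slack and saved lies}\label{sec:model}
\paragraph{Positions.}
A question divides the candidates into two sides. The answer
\emph{charges} one side, namely the candidates for which it would be a
lie. After $t$ answers, the \emph{slack} of candidate $i$ is $rt$ minus the
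number of times it has been charged. So each answer adds $r-1$ to the
slacks on the charged side and $r$ to all others. A candidate is
\emph{live} if its slack has never been negative, and \emph{dead}
otherwise. The live candidates are exactly the possible targets, and the
game ends when at most one is left. Against a deterministic Questioner, the
Responder need not fix the target in advance; he only has to keep two
candidates live.

A \emph{position} is the list $s=(s_1,\ldots,s_k)\in[0,\infty)^k$ of slacks
of the live candidates. Its \emph{value} $\Val(s)$ is the number of further
questions needed under optimal play with arbitrary questions. Thus
$Q(n,r)$ is the value of $n$ zeros.

\paragraph{How much slack can be saved.}
Let $X_t=rt-B_t$, where $B_t$ is binomial with parameters $t$ and $1/2$.
This is the slack of a fixed candidate under uniformly random answers.

\begin{lemma}[Saving lies]\label{lem:bank}
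Let $t\ge1$ be an integer and $h>0$. Against any Questioner, some sequence
of $t$ answers leaves at least
\[
 \frac{2h}{t}\,n\,\Prb\{X_t\ge h\}
\]
live candidates with slack at least $h$.
\end{lemma}

Here a strategy that stops early is continued with arbitrary questions. The
factor $2h/t$ comes from the cycle lemma \cite{dvoretzky-motzkin,takacs},
and pays for keeping the slack nonnegative at all earlier times.

\section{The endgame: what saved lies are worth}\label{sec:endgame}
If two candidates with slack $h$ remain, the Questioner separates them
repeatedly. Their total slack falls by $\eps$ per answer, so the game lasts
about $2h/\eps$ questions. Further candidates make the game longer, up to a
point. Define
\begin{equation}\label{eq:C}
 C_0=\frac2\eps,\qquad
 C_j=\frac1{1-r}\Bigl(1+\frac{j+1}{2j}\,C_{j-1}\Bigr),\qquad
 U_j=\Bigl(\frac j{2j+1}-r\Bigr)^{-1}\qquad(j\ge1),
\end{equation}
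with $U_j=\infty$ when $r\ge j/(2j+1)$, and put
\begin{equation}\label{eq:v}
 v=v(r)=\max_{j\ge1}\min\{C_j,U_j\}.
\end{equation}
Let $J$ be the largest integer such that $C_j\le U_j$ for all
$1\le j\le J$, and let $K=2J+3$. Lemma~\ref{lem:coefficients} shows that
$1\le J\le1+2/(3\eps)$ and $v=\max\{C_J,U_{J+1}\}$.

\begin{theorem}[Value of the endgame]\label{thm:endgame}
Fix $0<r<1/2$ and $k\ge K$. For $h\ge1$, the position with $k$ candidates
of slack $h$ satisfies
\[
 v\cdot(h-1)\le\Val(h,\ldots,h)\le vh+O_{r,k}(h^{2/3}).
\]
\end{theorem}

\paragraph{Where the recursion comes from.}
Suppose the Responder tracks $2j+1$ candidates of slack $h$ and always
charges the minority among them. The Questioner has two natural replies.
She can rotate the minority, charging each candidate a fraction $j/(2j+1)$
of the time; this takes about $U_jh$ questions. Or she can keep one
candidate in the minority and rotate the others. That candidate dies after
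about $h/(1-r)$ questions, and by then each of the others has slack about
$h(j+1)/(2j(1-r))$. The Responder discards one of them and continues with
$2j-1$, which gives $C_j$. The next lemma says that no reply is better.

\begin{lemma}[Majority answers]\label{lem:majority}
Let $h\ge1$, and suppose a position has $k$ candidates of slack at least
$h$. Its value is at least $C_0(h-1)$ if $k\ge2$, at least $C_j(h-1)$ if
$1\le j\le J$ and $k\ge2j+1$, and at least $v\cdot(h-1)$ if $k\ge K$.
\end{lemma}

\paragraph{A potential for the Questioner.}
Let $w_1,w_2,\ldots$ be the sequence
\[
 \tfrac1\eps,\ \ \tfrac1\eps,\ \ C_1-C_0,\ \ 0,\ \ C_2-C_1,\ \ 0,\ \ \ldots,\ \
 C_J-C_{J-1},\ \ 0,\ \ v-C_J,\ \ 0,\ \ 0,\ \ \ldots
\]
and let $P_m=w_1+\cdots+w_m$. The weights are nonnegative,
$P_{2j+2}=C_j$ for $0\le j\le J$, and $P_m=v$ for $m\ge K$. For $y\in\R^k$
with decreasing rearrangement $y_{(1)}\ge\cdots\ge y_{(k)}$, define
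\[
 W_k(y)=\sum_{m=1}^k w_m\,y_{(m)}.
\]
For a nonnegative vector $p$, its \emph{discrepancy} $\disc(p)$ is the
least absolute value of a signed sum $\sum_i\pm p_i$.

Consider a linear potential $\sum_ip_is_i$ with total weight $P$. If the
Questioner asks the most balanced question, either answer lowers the
potential by at least $(\eps P-\disc(p))/2$. So it falls by at least one
per question when $\disc(p)\le\eps P-2$. The function $W_k$ is only
piecewise linear, and at a tie it can have a whole polytope of
subgradients. The inequality holds for all of them that we need.

\begin{lemma}[Splitting a subgradient]\label{lem:split}
Let $k\ge2$, $y\in\R^k$, and $p\in(0,\infty)^k$, and suppose that
\[
 W_k(y+z)\ge W_k(y)+p\cdot z-o(|z|)\qquad\text{as }z\to0.
\]
Then $\sum_ip_i=P_k$ and $\disc(p)\le\eps P_k-2$.
\end{lemma}

\paragraph{Why a balanced question exists.}
The zero weights force tied coordinates to come in whole pairs. In a
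typical pair the two entries of $p$ are close, and we put them on opposite
sides. The exception is the first pair of a group of ties. If its entries
are far apart, then their sum is close to the sum of the preceding pair,
and we put the two pairs on opposite sides. The numerical input is that the
average weight $C_j/(2j+2)$ falls by a factor of only about $\sqrt e<2$
over the whole recursion when $\eps$ is small.

\section{Arbitrary questions: the exact capacity}\label{sec:capacity}

\begin{theorem}[Optimal number of questions]\label{thm:capacity}
Fix $0<r<1/2$, let $v$ be given by \eqref{eq:v}, and put
\[
 c(r)=\max_{0<\rho\le r}\frac{1+(r-\rho)v}{D(\rho)}.
\]
Then, as $n\to\infty$,
\[
 c(r)\log n-O_r(\log\log n)\le Q(n,r)\le
 c(r)\log n+O_r\bigl((\log n)^{2/3}\bigr).
\]
Thus the zero-error feedback capacity under the prefix bound is $1/c(r)$
nats per channel use.
\end{theorem}

To evaluate the maximum, define
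\[
 \kappa(\theta)=\log\frac2{1+e^{-\theta}}-r\theta
 =\frac{\eps\theta}2-\log\cosh\frac\theta2,
 \qquad \theta_r=\log\frac{1-r}r.
\]
The function $\kappa$ is strictly concave, vanishes at zero, and attains
its maximum $D(r)$ at $\theta_r$.

\begin{corollary}[A sharp threshold and a cubic law]\label{cor:threshold}
Let $r_0\approx0.3053$ be the root of $32r^2(1-r)^3=1$ in $(0,2/5)$.
\begin{enumerate}[label=(\roman*),leftmargin=*,nosep]
\item If $r\le r_0$, then $c(r)=1/D(r)$.
\item If $r>r_0$, then $c(r)=v/\theta_*>1/D(r)$, where $\theta_*$ is the
positive solution of $v\kappa(\theta)=\theta$.
\item As $\eps\to0$, we have $v\sim1/(\sqrt e\,\eps^2)$ and
$c(r)\sim1/(4\sqrt e\,\eps^3)$.
\end{enumerate}
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
Error rate $r$ & $0.25$ & $0.3$ & $1/3$ & $0.4$ & $0.45$\\
\midrule
Independent errors, vanishing failure probability
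 & $5.3$ & $8.4$ & $12.2$ & $34.4$ & $138$\\
Prefix bound (Theorem~\ref{thm:capacity})
 & $5.3$ & $8.4$ & $12.3$ & $37.9$ & $195$\\
Bound on the total only \cite{berlekamp,zigangirov}
 & $5.8$ & $14.4$ & $\infty$ & $\infty$ & $\infty$\\
\bottomrule
\end{tabular}
\caption{Optimal number of questions per bit of the target as
$n\to\infty$, rounded.}
\end{table}

\paragraph{Why the threshold is $r_0$.}
Lowering the lie rate $\rho$ shortens the first stage and lengthens the
second. At $\rho=r$, one unit of saved slack costs $\theta_r/D(r)$
questions in the first stage and returns $v$ in the second. With three
candidates this exchange never pays. It first pays with five, at the rate
where $U_2=\theta_r/D(r)$, and that equation is $32r^2(1-r)^3=1$.

\paragraph{One potential for the whole game.}
The Responder is not obliged to play in two stages. He can start an endgame
among a few leaders while many other candidates are still live, and later
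abandon it. The upper bound therefore treats all positions at once.

\begin{proposition}[Upper bound from any position]\label{prop:upper}
Fix $r$ and $\theta>0$ with $\kappa(\theta)>0$. For every position $s$ with
at least two candidates, and $\Lambda=\log\sum_ie^{\theta s_i}$,
\[
 \Val(s)\le\max\Bigl\{\frac v\theta,\frac1{\kappa(\theta)}\Bigr\}\Lambda
 +O_{r,\theta}\bigl((\Lambda+1)^{2/3}\bigr).
\]
\end{proposition}

The potential is $\min_y\{W_k(y)+\sum_i\psi(s_i-y_i)\}$, where $\psi$ is
exponential on the negative axis and has small curvature on the positive
axis. At a minimizer, the numbers $\psi'(s_i-y_i)$ form a subgradient of
$W_k$. The large ones behave like the weights of a linear potential. The
small ones behave like exponential weights, and can be divided in almost
any proportion. If they are enough to balance the question, we obtain the
progress of the volume argument. If they are not, we put them all on one
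side and apply Lemma~\ref{lem:split}.

\section{Comparisons: tight bounds for all sizes and rates}
\label{sec:comparisons}
The first two answers are always true, so two comparisons suffice when
$n\le4$. One formula covers all other cases.

\begin{theorem}[Binary search with prefix-bounded lies]\label{thm:uniform}
There is an absolute constant $a_0>0$ such that, for all $n\ge5$ and
$0<r<1/2$,
\[
 a_0\,\frac{\log(1+\eps^2n)}{\eps^3}\le Q(n,r)\le\Qc(n,r)
 \le14\,\frac{\log(1+\eps^2n)}{\eps^3}.
\]
\end{theorem}

\paragraph{Why the exponent is three.}
For large $n$, the first stage lasts order $\eps^{-2}\log n$ questions and
saves order $\eps^{-1}\log n$ slack on each protected candidate. Majority
answers pool the slack of about $1/\eps$ candidates into two finalists,
losing only a constant factor. The finalists then hold order
$\eps^{-2}\log n$ slack, and each question removes only $\eps$ of it.

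\paragraph{The algorithm.}
Call $S=\sum_i(s_i+1)$ the \emph{mass} of a position. The algorithm first
makes the mass small and then finishes in time proportional to it. Both
steps work for any arrangement of the live candidates on the line.

\begin{lemma}[Reducing the mass]\label{lem:reduce}
From any position $s$ and for any integer $T\ge0$, the Questioner can use
at most $T$ comparisons to end the game or reach a position of mass at most
\[
 T+e^{-D(r)T}\sum_i(s_i+1)e^{\theta_rs_i}.
\]
\end{lemma}

\begin{lemma}[Finishing with a median cut]\label{lem:lazy}
From any position of mass $S$, the Questioner can end the game with at most
$2S/\eps$ comparisons.
\end{lemma}

The second strategy ignores the slacks. It cuts the live candidates at
their median and repeats the comparison until someone dies. When the number
of candidates is odd, the Responder can increase the mass by favoring the
larger side. We control this by always making the side that has just lost a
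candidate the smaller one. The Responder can then profit only by pushing
that side to a new record low.

\begin{corollary}[Unbounded search]\label{cor:unbounded}
An arbitrary positive integer $x$ can be identified under the prefix bound
with $O(\eps^{-3}\log(x+1))$ comparisons. The implied constant is absolute.
\end{corollary}

\section{Conclusion and further questions}\label{sec:conclusion}
To first order, the prefix-bounded liar game is governed by one number, the
value $v$ of a unit of saved slack. Below $r_0$ this value is too small for
saving to pay, and the adversary is no stronger than independent noise.
Near $1/2$ it makes the adversary stronger by a factor of order $1/\eps$.

We have determined $\Qc(n,r)$ only up to an absolute constant factor, and
its leading constant remains open. The questions supplied by
Lemma~\ref{lem:split} need not be comparisons. We also do not know the true
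second-order term in Theorem~\ref{thm:capacity}, or the value of the
endgame when questions have more than two answers.

\appendix

\section{Detailed related work}\label{app:related}
Searching with lies was proposed by R\'enyi \cite{renyi} and Ulam
\cite{ulam}. For the prefix bound, Pelc \cite{pelc87} showed that the
threshold is $1/2$ and gave a logarithmic strategy for $r<1/4$; see the
accounts in \cite{pelc-survey,dfkm}. Logarithmic strategies for all $r<1/2$
are in \cite{aslam-dhagat,spencer-winkler} for arbitrary questions and in
\cite{borgstrom-kosaraju} for comparisons. The $O(\eps^{-4}\log n)$ bound
and its unbounded version are Theorems~D.2 and~D.5 of the arXiv version of
\cite{dtuw}. That paper also achieves $(\log n)/D(r)$ queries against
adversarial errors with \emph{vertex queries}. On a path these have three
possible answers, so they are not subject to our lower bounds.

When only the total fraction of errors is bounded, the capacity is $D(r)$
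up to $r=(3-\sqrt5)/4\approx0.191$ and then falls linearly to zero at $1/3$
\cite{berlekamp,zigangirov}. Our Responder follows the outline of
Berlekamp's converse, which combines the volume bound with majority answers
on three candidates. Gupta and Zhang \cite{gupta-zhang} use majority
answers on larger odd sets, with recursive discarding, to bound the
list-decoding radius of feedback codes. Their budget is fixed in advance.
Ours grows with time, and this growth lets the survivors gain slack while
another candidate is being eliminated.

The weight in Lemma~\ref{lem:reduce} is an expectation under random
answers, as in \cite{berlekamp,spencer}. Balancing such a weight with a
comparison is the method of Rivest, Meyer, Kleitman, Winklmann, and Spencer
\cite{rivest}. Regularizing a nonsmooth value function by infimal
convolution, and then playing according to a subgradient at the minimizer,
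is the device used for feedback stabilization by Clarke, Ledyaev, Sontag,
and Subbotin \cite{clss}. We replace their quadratic penalty by one with an
exponential tail. All the facts we use about the game are proved below.

\section{Proof of the saving lemma}\label{app:bank}
\begin{proof}[Proof of Lemma~\ref{lem:bank}]
Answer by independent fair coins. Whatever the questions are, a fixed
candidate is charged independently with probability $1/2$ at each step. Its
$t$ slack increments are therefore uniform on $\{r,r-1\}^t$, and this law is
invariant under cyclic rotation.

Take an increment sequence with sum $b>0$ and extend it periodically. Let
$S_i$ be its partial sums and $m_i=\min_{j\ge i}S_j$. Then $m_i$ is
nondecreasing and $m_t-m_0=b$. If $m_{i+1}>m_i$, then $m_i=S_i$. In that
case the rotation starting after step $i$ has nonnegative partial sums, and
$m_{i+1}-m_i\le S_{i+1}-S_i<1/2$. So at least $2b$ of the $t$ rotations
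have nonnegative partial sums.

A fixed candidate is thus live with slack at least $h$ with probability at
least $(2h/t)\Prb\{X_t\ge h\}$. Sum over the candidates, and choose answers
that achieve at least the mean.
\end{proof}

\section{Proofs for the endgame}\label{app:endgame}
\subsection{The coefficients}
Put $C_{-1}=0$, $\alpha_0=1/\eps$, and $\alpha_j=C_{j-1}/(2j)$ for $j\ge1$,
so that $\alpha_1=\alpha_0$. For $j\ge0$ define
\[
 \gamma_j=C_j-C_{j-1},\qquad I_j=\eps C_j-2,\qquad
 d_j=\alpha_j-\alpha_{j+1}.
\]
The recursion \eqref{eq:C} has the two equivalent forms
\begin{equation}\label{eq:alpha}
 (1-r)C_j=1+(j+1)\alpha_j,\qquad
 (1+\eps)\alpha_{j+1}=\alpha_j+\frac1{j+1},
\end{equation}
and both also hold for $j=0$.

\begin{lemma}\label{lem:coefficients}
The coefficients have the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For $j\ge0$, we have $d_j\ge0$, $I_j=(2j+2)d_j$, and
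$\gamma_j=2\alpha_j-I_j$.
\item We have $1\le J\le1+2/(3\eps)$ and
$v=\max\{C_J,U_{J+1}\}\le K\alpha_{J+1}$. Moreover $\gamma_j\ge\alpha_j$ for
$j\le J$, and $\gamma_0\ge\gamma_1\ge\cdots\ge\gamma_J\ge v-C_J\ge0$.
\item For $0\le u\le l\le J$, we have
$\alpha_u-\alpha_{l+1}\le(2(l-u)+1)d_l$.
\item We have $\eps v-2\ge\max\{v/K,\alpha_0/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:alpha}, $d_j=\eps\alpha_{j+1}-1/(j+1)$. Multiplying by
$2j+2$ gives $I_j$. Next,
$\gamma_j=(2j+2)\alpha_{j+1}-2j\alpha_j=2\alpha_j-I_j$. Subtracting
consecutive instances of \eqref{eq:alpha} gives
\begin{equation}\label{eq:d}
 d_0=0,\qquad(1+\eps)d_j=d_{j-1}+\frac1{j(j+1)}\quad(j\ge1),
\end{equation}
so $d_j\ge0$.

(b) Call $j\ge1$ \emph{regular} if $C_j\le U_j$, that is, if
$(2j+1)I_j\le C_j$. Since $C_j=(2j+2)\alpha_j-I_j$, regularity is
equivalent to each of
\begin{equation}\label{eq:regular}
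 I_j\le\alpha_j,\qquad\gamma_j\ge\alpha_j,\qquad
 C_j\ge(2j+1)\alpha_j=\frac{2j+1}{2j}\,C_{j-1}.
\end{equation}
The index $1$ is regular, because $\eps C_1=(2\eps+4)/(1+\eps)\ge3$.

Suppose $1,\ldots,j$ are regular, and put $q=\sqrt{j+1}$. Since
$(2i+1)/(2i)\ge\sqrt{(i+1)/i}$, we get $C_j\ge2q/\eps$. Regularity of $j$
then gives $\eps\le1/(2j+1)+2/C_j\le1/(2q^2-1)+\eps/q$. Hence
\[
 (j-1)\eps\le\frac{q(q^2-2)}{(q-1)(2q^2-1)}\le\frac23,
\]
where the last inequality is equivalent to $q(q-2)^2+2\ge0$. This bounds
$J$.

By \eqref{eq:regular}, $C_j$ increases for $j\le J$. The index $J+1$ is not
regular, and $U_j$ is nonincreasing. So \eqref{eq:v} gives
$v=\max\{C_J,U_{J+1}\}$. Both terms are at most $K\alpha_{J+1}$, since
$C_J=(2J+2)\alpha_{J+1}$ and $U_{J+1}<C_{J+1}<K\alpha_{J+1}$.

For $j\le J$ the numbers $I_j$ increase and the numbers $\alpha_j$ do not,
so $\gamma_j=2\alpha_j-I_j$ decreases. Finally,
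$v-C_J\le\alpha_{J+1}\le\alpha_J\le\gamma_J$.

(c) For $1\le j\le l\le J$, equation \eqref{eq:d} gives
$d_j\le(1+\eps)^{J-1}d_l\le e^{2/3}d_l\le2d_l$. Also $d_0=0$. Apply this to
every term but the last of $\alpha_u-\alpha_{l+1}=\sum_{j=u}^ld_j$.

(d) Put $I=\eps v-2\ge I_J$. The inequality $v\ge U_{J+1}$ says that
$I\ge v/K$. By (c),
\[
 \alpha_0=\alpha_1\le\alpha_{J+1}+(2J-1)d_J
 =\frac{C_J+(2J-1)I_J}{2J+2}
 \le\frac{(2J+3)+(2J-1)}{2J+2}\,I\le2I.\qedhere
\]
\end{proof}

\subsection{The Responder's strategy}
\begin{proof}[Proof of Lemma~\ref{lem:majority}]
The Responder tracks some live candidates. Let $x_1\ge x_2\ge\cdots$ be
their slacks minus one, sorted again after every answer. In phase $0$ he
tracks two candidates, and in phase $j\ge1$ he tracks $2j+1$. His score in
phase $j$ is
\[
 F_0=\alpha_1(x_1+x_2),\qquad
 F_j=\alpha_j\sum_{i=1}^{2j}x_i+\gamma_jx_{2j+1}\quad(1\le j\le J),\qquad
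 F_{J+1}=\frac vK\sum_{i=1}^Kx_i.
\]
Phase $J+1$ is used only when $v=U_{J+1}>C_J$. In each case of the lemma he
can start in a phase whose score is at least the claimed bound. We show
that, while the score is nonnegative, he can answer the next question, keep
all tracked candidates live, and lose at most one unit of score. This
proves the lemma.

\emph{Changing phase.} Suppose the phase is $j\ge1$, with $F_j\ge0$ and
$x_{2j+1}<0$. Then
\[
 F_j\le\alpha_j(x_1+\cdots+x_{2j})\le F_{j-1},
\]
where $F_{j-1}$ is evaluated on the candidates of largest slack. The first
inequality is immediate for $j\le J$. For $j=J+1$ it follows from
$v/K\le\alpha_{J+1}$, because $x_1+\cdots+x_{2j}\ge0$.

The second inequality is an equality for $j=1$. For $j\ge2$, compare the
weight vectors $(\alpha_j,\ldots,\alpha_j)$ and
$(\alpha_{j-1},\ldots,\alpha_{j-1},\gamma_{j-1},0)$ of length $2j$. Both
have total $C_{j-1}$, and every partial sum of the second is at least the
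corresponding partial sum of the first. Summation by parts against the
nonincreasing sequence $x_i$ gives the inequality.

So the Responder can move to phase $j-1$ without loss. Before each question
he repeats this until the phase is $0$ or all tracked $x_i$ are
nonnegative.

\emph{Answering.} In phase $j\ge1$ he charges the side that contains at
most $j$ tracked candidates. All tracked candidates have slack at least
one, so they stay live. For $j\le J$, write
$F_j=\alpha_j\sum_ix_i+(\gamma_j-\alpha_j)\min_ix_i$, where
$\gamma_j\ge\alpha_j$. By \eqref{eq:alpha}, the score falls by at most
\[
 j\alpha_j+(\gamma_j-\alpha_j)-rC_j=(1-r)C_j-(j+1)\alpha_j=1.
\]
In phase $J+1$ it falls by at most $v((J+1)/K-r)=1$.

In phase $0$, a nonnegative score means $x_1\ge0$. He charges the side that
does not contain the second candidate. Both candidates stay live, and the
score falls by at most $\alpha_1\eps=1$.
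\end{proof}

\subsection{Splitting a subgradient}
\begin{proof}[Proof of Lemma~\ref{lem:split}]
Put $I=\eps P_k-2\ge0$. Call a set of coordinates \emph{balanced} if the
restriction of $p$ to it has discrepancy at most $I$. A disjoint union of
balanced sets is balanced, since two signed sums in $[0,I]$ have their
difference in $[-I,I]$. We will partition the coordinates into balanced
sets.

\emph{Blocks and pairs.} Order the coordinates by decreasing $y_i$, breaking
ties by decreasing $p_i$. A \emph{block} is a maximal interval
$(a,b]=\{a+1,\ldots,b\}$ on which $y$ is constant. Raising the first $m$
coordinates by a small $\delta>0$ raises $W_k$ by $\delta P_m$. If $b$ ends
a block, lowering the first $b$ coordinates by $\delta$ lowers $W_k$ by
$\delta P_b$. The hypothesis therefore gives
\begin{equation}\label{eq:majorize}
 p_1+\cdots+p_m\le P_m\ \text{ for all $m$, with equality when $m$ ends a
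 block.}
\end{equation}
In particular $\sum_ip_i=P_k$.

For a block $(a,b]$ we have $0<p_{a+1}\le w_{a+1}$. Hence either $a=1$, or
$a$ is even and at most $2J+2$. If $a=1$ occurs, then $p_1=1/\eps\ge p_2$,
and we merge the first two blocks. If $k$ is odd, we append an entry
$p_{k+1}=0$ to the last block and replace $k$ by $k+1$. This leaves $P_k$
unchanged, because $w_{k+1}=0$.

After these changes, \eqref{eq:majorize} still holds, $p$ is nonincreasing
on each block, and each block is a union of \emph{pairs}
$\pi_u=\{2u+1,2u+2\}$, $u\ge0$. Write $\sigma_u=p_{2u+1}+p_{2u+2}$. Call
$\pi_u$ \emph{leading} if $u\ge1$ and it is the first pair of its block.

\emph{Bounds on pairs.} By Lemma~\ref{lem:coefficients}(b), the sums
$w_{2u+1}+w_{2u+2}$ are nonincreasing in $u$. So, for even $a<2u$ and
$u\le J$,
\begin{equation}\label{eq:average}
 \frac{P_{2u}-P_a}{2u-a}\le\frac{P_{2u}}{2u}=\alpha_u.
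\end{equation}
Let $\pi_u$ be a pair with $u\le J$. Then $P_k\ge C_u$, so $I\ge I_u$ and
$\gamma_u\ge2\alpha_u-I$. We claim that
\begin{align}
 &p_{2u+1}\le\alpha_u
 &&\text{if $\pi_u$ is not leading,}\label{eq:nonleading}\\
 &\sigma_u\le2\alpha_u\quad\text{and}\quad
 2\alpha_u-I\le\sigma_{u-1}\le2\alpha_u
 &&\text{if $\pi_u$ is leading.}\label{eq:leading}
\end{align}
For $u=0$, \eqref{eq:nonleading} is $p_1\le w_1$. For $u\ge1$, the entry
$p_{2u+1}$ is at most the average of the earlier entries of its block, and
\eqref{eq:majorize} and \eqref{eq:average} bound this average by
$\alpha_u$.

If $\pi_u$ is leading, equality in \eqref{eq:majorize} at $m=2u$ gives
$\sigma_u\le\gamma_u\le2\alpha_u$ and
$\sigma_{u-1}\ge\gamma_{u-1}\ge\gamma_u\ge2\alpha_u-I$. Also, $\pi_{u-1}$
holds the two smallest entries of its block, so
$\sigma_{u-1}\le2\alpha_u$ by \eqref{eq:average}. This proves the claim.

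\emph{Grouping the pairs.} Call $\pi_u$, with $u\le J$, \emph{thin} if
\[
 p_{2u+2}<\alpha_u-I\qquad\text{and}\qquad\sigma_u<2\alpha_u-I.
\]
Suppose $u\le J$ and $\pi_u$ is neither thin nor balanced. Then
$p_{2u+1}>p_{2u+2}+I$, and the failure of either condition above gives
$\sigma_u\ge2\alpha_u-I$. Hence $p_{2u+1}>(\sigma_u+I)/2\ge\alpha_u$, so
$\pi_u$ is leading by \eqref{eq:nonleading}. By \eqref{eq:leading}, both
$\sigma_{u-1}$ and $\sigma_u$ lie in $[2\alpha_u-I,2\alpha_u]$, so
$\pi_{u-1}\cup\pi_u$ is balanced. Removing one or two pairs at a time from
the end now shows:
\begin{equation}\label{eq:prefix}
 \text{if $m\le J+1$ and none of $\pi_0,\ldots,\pi_{m-1}$ is thin, their
 union is balanced.}
\end{equation}

\emph{Where a thin pair can occur.} Suppose a thin pair $\pi_u$ lies in a
block that ends at $2l+2$, with $l\le J$. All later entries of this block
are less than $\alpha_u-I$. By \eqref{eq:majorize} and $I\ge I_l$,
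\[
 C_l<2u\alpha_u+(2\alpha_u-I)+2(l-u)(\alpha_u-I)
 \le(2l+2)\alpha_u-(2(l-u)+1)I_l.
\]
Dividing by $2l+2$ gives $\alpha_{l+1}<\alpha_u-(2(l-u)+1)d_l$, contrary to
Lemma~\ref{lem:coefficients}(c). If $k\le2J+2$, there is thus no thin pair,
and \eqref{eq:prefix} completes the proof.

\emph{The tail.} Now let $k\ge2J+4$, so that $I=\eps v-2$. Let $(a,k]$ be
the last block. Since $a\le2J+2$, this block contains position $K$ and
every thin pair. We have $P_a\ge a\alpha_{J+1}\ge av/K$, so
Lemma~\ref{lem:coefficients}(d) gives
\[
 p_m\le p_K\le\frac{v-P_a}{K-a}\le\frac vK\le I\qquad(m\ge K).
\]
Each of these entries is a balanced singleton. If no pair is thin,
\eqref{eq:prefix} again completes the proof.

Otherwise let $\pi_u$ be the first thin pair. Call the entries at positions
$m\ge2u+2$ \emph{small}. They are less than $\alpha_u-I$, which is at most
$I$ by Lemma~\ref{lem:coefficients}(d). Their total together with
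$p_{2u+1}$ is
\[
 R=\sum_{m\ge2u+1}p_m\ge v-C_{u-1}\ge\gamma_u\ge2\alpha_u-I.
\]

If $\pi_u$ is not leading, then $p_{2u+1}$ minus all the small entries
equals $2p_{2u+1}-R\le I$, by \eqref{eq:nonleading}. Starting from
$p_{2u+1}$, subtract small entries one at a time until the result is at
most $I$. The result then lies in $[0,I]$, so the entries used form a
balanced set. The first $u$ pairs are balanced by \eqref{eq:prefix}.

If $\pi_u$ is leading, start from $p_{2u+1}<2\alpha_u-I$ and add small
entries until the sum reaches $2\alpha_u-I$. The sum is then at most
$2\alpha_u$. By \eqref{eq:leading}, the entries used form a balanced set
together with $\pi_{u-1}$. The first $u-1$ pairs are balanced by
\eqref{eq:prefix}.

In both cases the unused small entries are balanced singletons.
\end{proof}

The upper bound in Theorem~\ref{thm:endgame} is deduced from
Proposition~\ref{prop:upper} in Appendix~\ref{app:matching}.

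\section{Proofs for the capacity}\label{app:capacity}
\subsection{The smoothed potential}
\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Implied constants depend only on $r$ and $\theta$. Put
$\mu=\min\{1,v\kappa(\theta)/\theta\}$. For a parameter $0<\eta\le1$,
define
\[
 \psi(z)=\frac\eta\theta\cdot
 \begin{cases}e^{\theta z},&z\le0,\\
 1+\theta z+\theta^2z^2/2,&z>0.\end{cases}
\]
This function is positive, strictly increasing, and twice continuously
differentiable, with $\psi''\le\eta\theta$ and $\psi''\le\theta\psi'$.
Integrating these two bounds gives, for all real $z$ and $u$,
\begin{align}
 \psi(z+u)-\psi(z)&\le\psi'(z)\,u+\eta\theta u^2/2,\label{eq:heavy}\\
 \psi(z+u)-\psi(z)&\le\psi'(z)\,(e^{\theta u}-1)/\theta.\label{eq:light}
\end{align}
For $k\ge2$ and $s\in\R^k$, let
\[
 \Phi(s)=\min_{y\in\R^k}\Bigl\{W_k(y)+\sum_i\psi(s_i-y_i)\Bigr\}.
\]
The expression in braces is at least
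$w_1(\max y-\min y)+P_k\min y+\psi(\min s-\min y)$. This tends to infinity
with $|y|$, so the minimum is attained.

If $z=\max_i(s_i-y_i)_+$, then $W_k(s)\le W_k(y)+vz$ and
$\sum_i\psi(s_i-y_i)\ge\eta\theta z^2/2$. Together with the choice $y=s$,
this gives
\begin{equation}\label{eq:close}
 W_k(s)-\frac{v^2}{2\eta\theta}\le\Phi(s)\le W_k(s)+\frac{k\eta}\theta.
\end{equation}

\emph{The effect of one answer.} Let $y$ be a minimizer for the current
position, and put $p_i=\psi'(s_i-y_i)>0$. Minimality gives
$W_k(y+z)\ge W_k(y)+p\cdot z-O(|z|^2)$, so Lemma~\ref{lem:split} applies to
$p$.

Call candidate $i$ \emph{light} if $k\ge K$ and $p_i\le\sqrt\eta$, and
\emph{heavy} otherwise. There are at most $K+v/\sqrt\eta$ heavy candidates.
Let $q$ be the sum of $p_i$ over the light ones. Define
\[
 g(\xi)=-\frac1\theta\log(1-\xi+\xi e^{-\theta})\qquad(0\le\xi\le1).
\]
This function is increasing, convex, and Lipschitz, with $g(0)=0$,
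$g(1)=1$, and $g(1/2)=r+\kappa(\theta)/\theta\le1/2$.

Suppose an answer charges heavy candidates of total weight $H$ and light
candidates of total weight $\xi q$, where we take $\xi=0$ if $q=0$. Let
$s'\in\R^k$ be the new slacks, before dead candidates are removed. We bound
$\Phi(s')$ using $y'=y+(r-g(\xi))\1$.

The term $W_k$ changes by $P_k(r-g(\xi))$. The argument of the $i$th term
$\psi$ changes by $g(\xi)-1$ if $i$ is charged, and by $g(\xi)$ otherwise.
By \eqref{eq:light}, the light terms change in total by at most
\[
 \frac q\theta\bigl(e^{\theta g(\xi)}(1-\xi+\xi e^{-\theta})-1\bigr)=0.
\]
By \eqref{eq:heavy}, the heavy terms change by at most
$(P_k-q)g(\xi)-H+O(\sqrt\eta)$. Hence
\begin{equation}\label{eq:step}
 \Phi(s')-\Phi(s)\le rP_k-\bigl(H+qg(\xi)\bigr)+O(\sqrt\eta).
\end{equation}

\emph{Choosing the question.} Divide the heavy candidates into two sides of
weights $H_1\ge H_2$, with $H_1-H_2$ as small as possible.

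Suppose $H_1-H_2\ge q$. Put all light candidates on the second side. For
either answer,
\[
 H+qg(\xi)\ge H_2+q=\tfrac12\bigl(P_k-(H_1-H_2-q)\bigr).
\]
Deleting the light terms from an optimal signed sum of $p$ shows that
$H_1-H_2\le\disc(p)+q$. By Lemma~\ref{lem:split}, the right side above is
therefore at least $(P_k-\eps P_k+2)/2=rP_k+1$.

Suppose instead that $H_1-H_2<q$. Then $q>0$, so $k\ge K$ and $P_k=v$. By
continuity, some $\xi_0\in[0,1/2]$ satisfies
$H_1+qg(\xi_0)=H_2+qg(1-\xi_0)$. By convexity, this common value is at
least
\[
 \frac{v-q}2+qg(1/2)\ge vg(1/2)=rv+\frac{v\kappa(\theta)}\theta.
\]
Put light candidates of total weight within $\sqrt\eta$ of $\xi_0q$ on the
first side, and the rest on the second. Since $g$ is Lipschitz, this
rounding changes $H+qg(\xi)$ by $O(\sqrt\eta)$ for either answer.

In both cases \eqref{eq:step} gives
$\Phi(s')\le\Phi(s)-\mu+O(\sqrt\eta)$.

\emph{Removing dead candidates.} Suppose some candidates die, leaving a
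position $s''$ with $k'\ge2$ entries. If $k'\ge K$, restrict a minimizer
for $s'$ to the survivors. This increases none of its $K$ largest order
statistics, and it drops positive terms $\psi$. So $\Phi(s'')\le\Phi(s')$.

If $k'<K$, note that the removed entries are the smallest entries of $s'$
and are at least $-1$. So $W_{k'}(s'')\le W_k(s')+v$, and \eqref{eq:close}
gives $\Phi(s'')\le\Phi(s')+O(1/\eta)$. This case occurs at most $K$ times
in the game.

\emph{The length of the game.} In the starting position take
$y=(\Lambda/\theta)\1$. Every $s_i-y_i$ is nonpositive, so
$\Phi(s)\le v\Lambda/\theta+\eta/\theta$. While the game continues,
\eqref{eq:close} gives $\Phi\ge-O(1/\eta)$. So if it is unfinished after
$t$ questions,
\[
 t\bigl(\mu-O(\sqrt\eta)\bigr)\le v\Lambda/\theta+O(1/\eta).
\]
Take $\eta$ to be a small constant times $(\Lambda+1)^{-2/3}$. Since
$v/(\theta\mu)=\max\{v/\theta,1/\kappa(\theta)\}$, the proposition follows.
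\end{proof}

\subsection{Matching the bounds}\label{app:matching}
\begin{proof}[Proof of Theorem~\ref{thm:endgame}]
The lower bound is Lemma~\ref{lem:majority}. As $\theta\to0$, the ratio
$v\kappa(\theta)/\theta$ tends to $\eps v/2>1$. Fix $\theta>0$ for which it
exceeds one, and apply Proposition~\ref{prop:upper} with
$\Lambda=\theta h+\log k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Fix $0<\rho\le r$, and put
\[
 t=\Bigl\lfloor\frac{\log n-2\log\log n}{D(\rho)}\Bigr\rfloor,\qquad
 h=(r-\rho)t+1.
\]
By Stirling's formula,
$\Prb\{X_t\ge h\}\ge\Prb\{B_t=\lfloor\rho t\rfloor-1\}
=\Omega_\rho(t^{-1/2}e^{-D(\rho)t})$. Lemma~\ref{lem:bank} then leaves
$\Omega_\rho(\sqrt{\log n})$ live candidates of slack at least $h$, which
is at least $K$ for large $n$. By Lemma~\ref{lem:majority},
\begin{equation}\label{eq:lower}
 Q(n,r)\ge t+v(r-\rho)t
 =\frac{1+(r-\rho)v}{D(\rho)}\,\log n-O_{r,\rho}(\log\log n).
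\end{equation}
The initial position has $\Lambda=\log n$. It therefore suffices to find
$\rho\in(0,r]$ and $\theta>0$ with $\kappa(\theta)>0$ and
\begin{equation}\label{eq:match}
 \frac{1+(r-\rho)v}{D(\rho)}
 =\max\Bigl\{\frac v\theta,\frac1{\kappa(\theta)}\Bigr\}.
\end{equation}
Indeed, \eqref{eq:lower} and Proposition~\ref{prop:upper} then match, and
they also show that this $\rho$ attains the maximum defining $c(r)$.

If $vD(r)\le\theta_r$, take $\rho=r$ and $\theta=\theta_r$. Both sides of
\eqref{eq:match} equal $1/D(r)$.

Otherwise $v\kappa(\theta_r)>\theta_r$. The ratio $\kappa(\theta)/\theta$
is strictly decreasing and eventually negative. So $v\kappa(\theta)=\theta$
has a unique positive solution $\theta_*$, and $\theta_*>\theta_r$. Take
$\rho=1/(1+e^{\theta_*})<r$. Then
\[
 D(\rho)=\log(2(1-\rho))-\rho\theta_*
 =\kappa(\theta_*)+(r-\rho)\theta_*
 =\kappa(\theta_*)\bigl(1+(r-\rho)v\bigr).
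\]
Both sides of \eqref{eq:match} equal $v/\theta_*=1/\kappa(\theta_*)$, which
is greater than $1/D(r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By the preceding proof, (i) and (ii) follow once we show that
$v\le\theta_r/D(r)$ exactly when $r\le r_0$. From \eqref{eq:v},
\[
 \min\{C_2,U_2\}\le v\le\max\{C_1,U_2\}.
\]
For $r<2/5$, the inequality $U_2\le\theta_r/D(r)$ says that
$\frac25\theta_r\ge D(r)+r\theta_r=\log(2(1-r))$. This is equivalent to
$32r^2(1-r)^3\le1$, and the left side increases on $(0,2/5)$. For $r\ge2/5$
we have $U_2=\infty$. So $U_2\le\theta_r/D(r)$ exactly when $r\le r_0$.

It remains to compare $C_1$ and $C_2$ with $\theta_r/D(r)$. We use
\begin{equation}\label{eq:series}
 \theta_r=2\sum_{m\ge1}\frac{\eps^{2m-1}}{2m-1},\qquad
 D(r)=\sum_{m\ge1}\frac{\eps^{2m}}{2m(2m-1)}.
\end{equation}
Termwise comparison gives $\theta_r/D(r)\ge4/\eps\ge C_1$ for every $r$,
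which proves (i). If $r>r_0$, then $r>0.3$ and $\eps<0.4$, so
\[
 \frac{\eps\theta_r}{D(r)}\le4\,\frac{1+0.4\eps^2}{1+\eps^2/6}
 \le4+\eps^2<4.2<2+\frac1{1+\eps}+\frac3{(1+\eps)^2}=\eps C_2.
\]
This proves (ii).

For (iii), iterating \eqref{eq:alpha} gives
$\alpha_{j+1}=(1+\eps)^{-j}/\eps+O(\log(j+2))$. Hence
$\eps^2C_j\to2ze^{-z}$ when $\eps\to0$ and $\eps j\to z>0$. If $z>1/2$,
then $U_j=O(1/\eps)$, so eventually $C_j>U_j$. On the other hand,
$U_j=\infty$ whenever $2j+1\le1/\eps$. Therefore $\eps J\to1/2$, and
$C_J\le v\le K\alpha_{J+1}$ gives $\eps^2v\to e^{-1/2}$.

The equation for $\theta_*$ reads
$\theta_*^{-1}\log\cosh(\theta_*/2)=\eps/2-1/v\sim\eps/2$. Its left side is
increasing in $\theta_*$ and asymptotic to $\theta_*/8$ at zero. So
$\theta_*\sim4\eps$, and $c(r)=v/\theta_*\sim1/(4\sqrt e\,\eps^3)$.
\end{proof}

\section{Proofs for comparisons}\label{app:comparisons}
\subsection{The two steps of the algorithm}
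\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Define $f_m(s)=0$ for $s<0$. For $s\ge0$, let
\[
 f_0(s)=s+1,\qquad f_{m+1}(s)=\tfrac12\bigl(f_m(s+r)+f_m(s+r-1)\bigr).
\]
By induction, $f_m$ is nondecreasing and $0\le f_m(s)\le(s+1)_+$. Also,
\[
 0\le f_m(s+1)-f_m(s)\le2\qquad\text{for every real }s.
\]
For $s<0$ this follows from $f_m(s+1)\le(s+2)_+$, and for $s\ge0$ it
follows from the recursion by induction.

We have $\frac12e^{\theta_rr}=(1-r)e^{-D(r)}$ and
$\frac12e^{\theta_r(r-1)}=re^{-D(r)}$, while $(1-r)(s+r+1)+r(s+r)=s+1$. A
third induction thus gives
\begin{equation}\label{eq:tilt}
 f_m(s)\le(s+1)e^{\theta_rs-D(r)m}\qquad(s\ge-1).
\end{equation}

When $m+1$ comparisons remain, give each live candidate the weight
$f_m(s_i+r)-f_m(s_i+r-1)\in[0,2]$. As a cut moves across the candidates,
the difference between the weights of its two sides passes from nonpositive
to nonnegative in steps of at most four. Ask a comparison at which its
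absolute value is at most two.

For the two possible answers, the new sums $\sum_if_m(s_i')$ have average
$\sum_if_{m+1}(s_i)$ and differ by at most two. Each is therefore at most
$\sum_if_{m+1}(s_i)+1$. Dead candidates contribute zero and are removed.
After $T$ comparisons the mass is at most $T+\sum_if_T(s_i)$, and
\eqref{eq:tilt} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lazy}]
Divide the $k\ge2$ live candidates into a left side and a right side whose
sizes differ by at most one. Repeat the comparison that separates them
until someone dies. If $k'\ge2$ candidates remain, move the cut so that the
side just charged has $\lfloor k'/2\rfloor$ members, and continue. Since
$\lceil k'/2\rceil\le\lfloor k/2\rfloor$, the other side receives no new
members.

\emph{Two counters.} Give each side a counter, initially zero. When the
slacks on that side change by $\delta\in\{r,r-1\}$, add $\delta$ to its
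counter, and raise the result to zero if it is negative. Let $Z_t$ be the
sum of the two counters after $t$ answers. Let $M_t$ be the total amount
added by raising them to zero. Then $Z_t=M_t-\eps t$, and $M_t$ grows by at
most one per answer.

Every live candidate has slack at least the counter of its side. This is
preserved for survivors that stay on their side. If a candidate dies, the
counter of its side has just been raised to zero, and only that side
receives new members.

\emph{The potential.} Let $\Psi_t$ be the mass of the position, plus the
counter of the smaller side if the number $k_t$ of live candidates is odd.
Each side contributes $\lceil k_t/2\rceil$ terms to $\Psi_t$. So
\begin{align}
 \Psi_t&\ge\lceil k_t/2\rceil Z_t+k_t,\label{eq:psi-low}\\
 \Psi_{t+1}&\le\Psi_t-\eps\lceil k_t/2\rceil
 +(M_{t+1}-M_t)\,\1_{\{k_t\text{ odd}\}},\label{eq:psi-step}
\end{align}
as long as the game continues. For \eqref{eq:psi-step}, equality holds
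before any dead candidate is removed. A death removes only nonnegative
terms, namely the values $s_i+1$ of the dead and the old counter term. The
new counter term, if there is one, belongs to the side just charged and is
zero.

If $k_t\ge3$, then \eqref{eq:psi-low} and \eqref{eq:psi-step} give
\[
 2(M_t-\eps t)+3\le\Psi_t\le S-2\eps t+M_t,
\]
so $M_t\le S-3$. The last terms of \eqref{eq:psi-step} therefore sum to at
most $S-2$ over the whole game. Whenever $k_t\ge2$, it follows that
$2\le\Psi_t\le2S-2-\eps t$. The game thus ends within
$(2S-4)/\eps+1\le2S/\eps$ comparisons.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}
Write $z=\eps^2n$.

\paragraph{The upper bound.}
If $z\le1$, Lemma~\ref{lem:lazy} uses at most
$2n/\eps\le3\eps^{-3}\log(1+z)$ comparisons. If $z>1$, first apply
Lemma~\ref{lem:reduce} with $T=\lceil2\eps^{-2}\log z\rceil$. Since
$D(r)\ge\eps^2/2$ by \eqref{eq:series}, the mass becomes at most
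$T+\eps^{-2}$. After Lemma~\ref{lem:lazy}, the total number of comparisons
is at most
\[
 T+\frac2\eps(T+\eps^{-2})\le\frac{6\log z+5}{\eps^3}
 \le14\,\frac{\log(1+z)}{\eps^3}.
\]

\paragraph{The lower bound.}
All constants below are absolute. If $\eps>1/10$, the bound
$Q(n,r)\ge\log_2n$ suffices, so assume $\eps\le1/10$. We first show:
\begin{equation}\label{eq:pool}
 \text{if $2\le k\le1/\eps$ candidates have slack at least $h\ge2$, the
 value is at least }\frac{kh}{4\eps}.
\end{equation}
Put $j=\lfloor(k-1)/2\rfloor$. Then $U_i=\infty$ for $1\le i\le j$, so
$j\le J$. By \eqref{eq:alpha},
$C_j=(2j+2)\alpha_{j+1}\ge k(1+\eps)^{-j}/\eps\ge k/(2\eps)$. Now
Lemma~\ref{lem:majority} gives \eqref{eq:pool}.

We use the standard consequence of Stirling's formula that
$\Prb\{B_t\le t/2-\lambda\}\ge a_1e^{-a_2\lambda^2/t}$ for all $t\ge1$ and
$0\le\lambda\le t/2$, with positive constants $a_1,a_2$. Put
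$h_t=\frac14\max\{\sqrt t,\eps t\}$ and $\lambda=h_t+\eps t/2$. Then
$\lambda\le t/2$ and $\lambda^2/t\le1+\eps^2t$. By Lemma~\ref{lem:bank},
there are constants $0<a\le1\le b$ such that the Responder can leave at
least
\begin{equation}\label{eq:count}
 a\,n\max\{t^{-1/2},\eps\}\,e^{-b\eps^2t}
\end{equation}
live candidates of slack at least $h_t$ after $t$ answers. Put
$z_0=e^{2b}/a^2$ and $a'=\min\{a/e,\,1/(z_0\sqrt b)\}$.

Suppose $z\ge z_0$, and take $t=\lfloor\log(az)/(b\eps^2)\rfloor$. Then
\eqref{eq:count} is at least $1/\eps$. Since $\log(az)\ge\frac12\log z+b$,
we have $t\ge(\log z)/(2b\eps^2)$, and so $h_t\ge(\log z)/(8b\eps)\ge2$.
With $k=\lfloor1/\eps\rfloor$, \eqref{eq:pool} gives
$Q(n,r)=\Omega(\eps^{-3}\log z)$, as required.

Suppose $z<z_0$. Since $\log(1+z)\le z$, it is enough to prove
$Q(n,r)=\Omega(n/\eps)$. There are three cases.
\begin{itemize}[leftmargin=*]
\item If $a'\eps n\ge8$, take $t=\lfloor(a'\eps n)^2\rfloor\ge64$. Then
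$b\eps^2t\le1$, so \eqref{eq:count} is at least $1/\eps$. Also
$h_t\ge\max\{2,a'\eps n/8\}$. Apply \eqref{eq:pool} with
$k=\lfloor1/\eps\rfloor$.
\item If $a'\eps n<8$ and $n\ge64$, five answers can leave at least $n/32$
candidates uncharged, with slack $5r\ge2$. Apply \eqref{eq:pool} with
$k=\lfloor\min\{n/32,1/\eps\}\rfloor=\Omega(n)$.
\item If $5\le n<64$, two answers can leave two candidates uncharged, with
total slack $4r$. The Responder then never charges the one with smaller
slack. Their total falls by at most $\eps$ per answer, and both survive the
next answer as long as the total is at least $2(1-r)$. This forces at least
$(6r-2)/\eps\ge0.7/\eps$ further questions. \qed
\end{itemize}

\subsection{Unbounded search}
\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
A strategy for rate $1/4$ also works for all smaller rates, so assume
$\eps\le1/2$. We first make the set of live candidates finite. Let $Y_t$ be
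$rt$ minus the number of answers ``yes'' among the first $t$, and put
$M_t=\max\{\eps t,Y_0,\ldots,Y_t\}$. Question $t+1$ is ``is
$x\le2^{M_t}$?''. Stop at the first time $\tau$ with $Y_\tau<0$.

Put $L=\log_2x$, and let $t_1$ be the first time with $M_{t_1}\ge L$. Until
then $x$ exceeds every threshold asked, so its slack equals $Y_t$. Hence
$\tau>t_1$. Since $M_t$ grows by at most one per step, both $\eps t_1$ and
$Y_{t_1}$ are at most $L+1$.

After time $t_1$, each answer lowers the sum of $Y_t$ and the slack of $x$
by $\eps$. The slack of $x$ stays nonnegative. Therefore $Y_t\le2L+2$
throughout, and $\eps(\tau-1-t_1)\le2L+2$. So $M=M_\tau$ is at most $3L+4$.

Every integer greater than $2^M$ has slack $Y_\tau<0$ and is dead. At most
$2^M$ candidates are live, each with slack at most $r\tau\le M/(2\eps)$.
Apply Lemma~\ref{lem:reduce} with $T=\lceil6M/\eps^2\rceil$. Since
$\theta_r\le3\eps$ and $D(r)\ge\eps^2/2$, the mass becomes at most
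$T+M/(2\eps)+1$. Lemma~\ref{lem:lazy} finishes the search, and the total
number of comparisons is $O(\eps^{-3}(L+1))$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{aslam-dhagat}
J.~A. Aslam and A.~Dhagat.
Searching in the presence of linearly bounded errors.
In \emph{Proc.\ 23rd STOC}, pages 486--493, 1991.

\bibitem{berlekamp}
E.~R. Berlekamp.
Block coding for the binary symmetric channel with noiseless, delayless
feedback.
In H.~B. Mann, editor, \emph{Error Correcting Codes}, pages 61--88. Wiley,
1968.

\bibitem{borgstrom-kosaraju}
R.~S. Borgstrom and S.~R. Kosaraju.
Comparison-based search in the presence of errors.
In \emph{Proc.\ 25th STOC}, pages 130--136, 1993.

\bibitem{clss}
F.~H. Clarke, Yu.~S. Ledyaev, E.~D. Sontag, and A.~I. Subbotin.
Asymptotic controllability implies feedback stabilization.
\emph{IEEE Trans.\ Automat.\ Control}, 42:1394--1407, 1997.

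\bibitem{dfkm}
Y.~Dagan, Y.~Filmus, D.~Kane, and S.~Moran.
The entropy of lies: playing twenty questions with a liar.
In \emph{Proc.\ 12th ITCS}, 2021. arXiv:1811.02177.

\bibitem{dtuw}
D.~Dereniowski, S.~Tiegel, P.~Uzna\'nski, and D.~Wolleb-Graf.
A framework for searching in graphs in the presence of errors.
In \emph{Proc.\ 2nd SOSA}, 2019. arXiv:1804.02075.

\bibitem{dvoretzky-motzkin}
A.~Dvoretzky and Th.~Motzkin.
A problem of arrangements.
\emph{Duke Math.\ J.}, 14:305--313, 1947.

\bibitem{feige}
U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal.
Computing with noisy information.
\emph{SIAM J.\ Comput.}, 23:1001--1018, 1994.

\bibitem{gupta-zhang}
M.~Gupta and R.~Y. Zhang.
List decoding bounds for binary codes with noiseless feedback.
arXiv:2410.01951, 2024.

\bibitem{pelc87}
A.~Pelc.
Coding with bounded error fraction.
\emph{Ars Combin.}, 24:17--22, 1987.

\bibitem{pelc-survey}
A.~Pelc.
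Searching games with errors---fifty years of coping with liars.
\emph{Theoret.\ Comput.\ Sci.}, 270:71--109, 2002.

\bibitem{renyi}
A.~R\'enyi.
On a problem of information theory.
\emph{MTA Mat.\ Kut.\ Int.\ K\"ozl.}, 6B:505--516, 1961.

\bibitem{rivest}
R.~L. Rivest, A.~R. Meyer, D.~J. Kleitman, K.~Winklmann, and J.~Spencer.
Coping with errors in binary search procedures.
\emph{J.\ Comput.\ System Sci.}, 20:396--404, 1980.

\bibitem{spencer}
J.~Spencer.
Ulam's searching game with a fixed number of lies.
\emph{Theoret.\ Comput.\ Sci.}, 95:307--321, 1992.

\bibitem{spencer-winkler}
J.~Spencer and P.~Winkler.
Three thresholds for a liar.
\emph{Combin.\ Probab.\ Comput.}, 1:81--93, 1992.

\bibitem{takacs}
L.~Tak\'acs.
\emph{Combinatorial Methods in the Theory of Stochastic Processes}.
Wiley, 1967.

\bibitem{ulam}
S.~M. Ulam.
\emph{Adventures of a Mathematician}.
Scribner's, 1976.

\bibitem{zigangirov}
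K.~Sh. Zigangirov.
On the number of correctable errors for transmission over a binary
symmetrical channel with feedback.
\emph{Problems Inform.\ Transmission}, 12:85--97, 1976.

\end{thebibliography}

\end{document}
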